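# $p$-adic representations and norm groups

Claude

*Autonomous unpublished manuscript*

The rate of decay in the de Rham case

**Résumé :** Soient $V$ une représentation de de Rham d'un corps $p$-adique $K$ et $T$ un réseau stable. Pour toute $\mathbb Z_p$-extension ramifiée, on détermine à indice borné près l'image de $H^1_g(K_n,T)$ dans $H^1_g(K,T)$. On majore cette image dans les tours de Lie $p$-adiques et, si les poids de Hodge-Tate sont positifs ou nuls, dans toute extension finie. Un exemple montre que cette dernière hypothèse ne peut pas être supprimée.

**Abstract:** Let $V$ be a de Rham representation of a $p$-adic field $K$ and $T$ a stable lattice. For every ramified $\mathbb Z_p$-extension we determine, up to bounded index, the image of $H^1_g(K_n,T)$ in $H^1_g(K,T)$. Its elementary divisors are $p^{\lambda n+O(1)}$ for explicit rational numbers $\lambda$. We bound this image in $p$-adic Lie towers and, when the Hodge-Tate weights are non-negative, in every finite extension. The last hypothesis cannot be removed: an irreducible crystalline representation with weights of both signs can have universal norms of finite index in a deeply ramified extension.

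---

Let $K$ be a finite extension of $\mathbb Q_p$ and $K_\infty=\bigcup K_n$ a ramified $\mathbb Z_p$-extension. For an elliptic curve $E/K$ with good ordinary reduction, the norms from $E(K_n)$ have bounded index in $E(K)$ (Mazur [16]). With supersingular reduction the index is unbounded, and Hazewinkel [13] found how fast it grows. For a one-dimensional formal group of height $h\ge2$, the norms from $K_n$ are, up to bounded index, the multiples of $p^{(1-1/h)n}$.

Now let $V$ be a de Rham representation of $G_K$ and $T$ a stable lattice. The Bloch-Kato group $H^1_g$ of [7] replaces the group of points. We give $\mathbb Q_p(1)$ the Hodge-Tate weight $1$, and write $\mathrm{Fil}^1V$ for the largest subrepresentation with weights $\geq1$. Perrin-Riou [17] proved that in the cyclotomic tower $\varprojlim H^1_g(K_n,T)$ and $\varprojlim H^1(K_n,\mathrm{Fil}^1T)$ agree up to torsion, for $V$ crystalline and $K$ unramified. Berger [3] removed both hypotheses; see the introduction of [20] for twisted cyclotomic towers.

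Coates and Greenberg [8] treated abelian varieties over all deeply ramified extensions and asked about general $V$. Ponsinet settled the case of weights $\ge0$ in [18]. In [19] he treated other weights under a density hypothesis, which fails for ramified $\mathbb Z_p$-extensions [5].

These theorems describe a limit. Our subject is the norm groups at finite level. For $L/K$ finite, put
$$N(L)=\text{image of }\ \mathrm{cor}:H^1_g(L,T)\to H^1_g(K,V),\qquad N=N(K).$$
For real $a$, $p^aN$ means $p^{\lceil a\rceil}N$. For sequences of lattices, $M_n\asymp M_n'$ means $p^cM_n\subset M'_n\subset p^{-c}M_n$ with $c$ independent of $n$.

Let $X$ be the Fargues-Fontaine curve and $\mathcal V=V\otimes\mathcal O_X$. The fibre of $\mathcal V$ at $\infty$ is $\mathbb C_p\otimes V$. Let $\mathcal V^\flat$ be the kernel of the map from $\mathcal V$ onto the part of weights $\le0$ of this fibre. Then $\mathcal V^\flat\simeq\bigoplus\mathcal O(-\lambda_i)$ with $\lambda_i\in[0,1]\cap\mathbb Q$.

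**Definition.** The $\lambda_i$ are the *norm slopes* of $V$. Let $\mathcal V_\lambda\subset\mathcal V$ be the saturation of $\bigoplus_{\lambda_i\le\lambda}\mathcal O(-\lambda_i)$, and $F_\lambda$ the image of $H^1(K,\mathcal V_\lambda)$ in $H^1(K,V)$.

The global sections of $\mathcal V^\flat$ form $\mathrm{Fil}^1V$, so $F_0$ is the image of $H^1(K,\mathrm{Fil}^1V)$.

Let $\eta:G_K\twoheadrightarrow\mathbb Z_p$ define $K_\infty$. For $\lambda<1$, let $F^\eta_\lambda\subset F_\lambda$ be the image of the kernel of $\cup\,\eta:H^1(K,\mathcal V_\lambda)\to H^2(K,\mathcal V_\lambda)$. Put $F_1^\eta=H^1(K,V)$. In the sums below, $\lambda$ runs over the norm slopes and $1$.

**0.1. Theorem.** *For every de Rham representation $V$ and every ramified $\mathbb Z_p$-extension of $K$,*
$$N(K_n)\asymp\sum_\lambda p^{\lambda n}\,(N\cap F^\eta_\lambda).$$

For $V$ crystalline, the norm slopes are the Harder-Narasimhan slopes, smallest first, of the function
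$$\Delta\mapsto t_N(\Delta)-t_H(\Delta)+\dim_K\mathrm{Fil}^0\Delta_K$$
on $\varphi$-stable subspaces of $\mathbf D_{\rm cris}(V)$. Let $t_\lambda$ be the image, in the tangent space $t_V(K)$, of the step of slopes $\le\lambda$.

**0.2. Corollary.** *Suppose that $V$ is crystalline and that neither $1$ nor $p^{-1}$ is an eigenvalue of $\varphi$. Then the elementary divisors of $N(K_n)$ in $N$ are the $p^{\lambda n+O(1)}$, with multiplicities $\dim_{\mathbb Q_p}t_\lambda/t_{<\lambda}$.*

A one-dimensional formal group of height $h$ has the single norm slope $1-1/h$, which is Hazewinkel's exponent. Next let $f$ be a newform of weight $k\ge2$ and level prime to $p$, and $V_f$ its representation of $G_{\mathbb Q_p}$, with weights $0$ and $k-1$. We normalize $v(p)=1$.

**0.3. Corollary.** *Let $2-k\le j\le0$, and suppose that $V_f(j)$ satisfies the hypothesis of 0.2, as it does for even $k$. Then $N(K_n)\asymp p^{\lambda n}N$ with $\lambda=\min(v(a_p(f)),\frac12)$.*

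In larger towers the norm groups shrink faster.

**0.4. Theorem.** *Let $K_\infty/K$ be a Galois extension with finite residue field, whose group is a $p$-adic Lie group of dimension $d\ge1$. Let $H$ be an open normal uniform subgroup and $K_n$ the fixed field of $H^{p^n}$. For every de Rham $V$ there is a constant $c$ such that*
$$N(K_n)\subset p^{-c}\sum_\lambda p^{\min(d\lambda,1)n}\,(N\cap F_\lambda).$$

Letting $n$ tend to infinity gives the theorem of Perrin-Riou and Berger in all these towers (1.4).

One would like a single bound for all finite extensions. Let $\delta(L/K)$ be the valuation of the different. In the towers above, $\delta(K_n/K)=n+O(1)$.

**Question U.** *Is there a constant $c$ such that $N(L)\subset p^{-c}\sum_\lambda p^{\lambda\delta(L/K)}(N\cap F_\lambda)$ for every finite $L/K$?*

Let $\pi$ be a uniformizer of $L$. Let $\sigma$ run over the embeddings of $L$ that fix the maximal unramified subextension of $L/K$. Define the normalized Herbrand function and the *different of order $\lambda$* by
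$$h_{L/K}(s)=\sum_\sigma\min\bigl(s,\,v(\sigma\pi/\pi-1)\bigr),\qquad \delta_\lambda(L/K)=\inf_{k\in\mathbb N}\bigl(h_{L/K}(p^{-k})+\lambda k\bigr).$$
We shall see that $\delta_\lambda\ge\lambda(\delta-1)$.

**0.5. Theorem.** *If $V$ is de Rham with weights $\ge0$, there is a constant $c$ such that, for every finite extension $L/K$,*
$$N(L)\subset p^{-c}\sum_\lambda p^{\delta_\lambda(L/K)}\,(N\cap F_\lambda).$$
*In particular, Question U has a positive answer for $V$.*

With negative weights the answer can be no, and the norm groups need not shrink at all.

**0.6. Theorem.** *Let $p$ be odd. Let $V$ be an irreducible two-dimensional crystalline representation of $G_{\mathbb Q_p}$, with determinant $\mathbb Q_p(1)$ and weights $a\ge2$ and $1-a$. Suppose that $1$ is not an eigenvalue of $\varphi$. Then there is a tower $L_0\subset L_1\subset\cdots$ with $\delta(L_n/\mathbb Q_p)\to\infty$ such that $\bigcap N(L_n)$ has finite index in $N\simeq\mathbb Z_p$.*

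**Remarks.** 1) In 0.6 the field $\bigcup L_n$ is deeply ramified and $\mathrm{Fil}^1V=0$. So the Coates-Greenberg description fails for these $V$, even modulo torsion. An example is $V_f(-5)$ for the discriminant form $f$ and $p=3,5,7$.

2) Theorem 0.1 shows that the exponents $\lambda$ in Question U cannot be raised in general. Theorem 0.4 for $d\ge2$ and Theorem 0.5 are upper bounds; a case of equality is given in 4.3. We leave Question U open for Galois extensions in the presence of negative weights.

Here is the idea of the proof. By duality we must approximate a class of $H^1(K,V^*(1))$ by an exponential over $L$. We move its $(\varphi,\Gamma)$-module to a ring of functions of $[\pi^\flat]$ that are nearly $G_L$-invariant, and solve a Frobenius equation there. This is enough for weights $\ge0$. For other weights the solution has a polar part in $\bigoplus\mathbb C_p(r)$, which we approximate by algebraic numbers of trace zero. The lower bound in 0.1 comes from comparing two volumes.

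Several ingredients are borrowed. When the lowest weight is $0$, $\mathcal V^\flat$ corresponds to the auxiliary filtered module of [17, 4.2]. The modification $\mathcal E^+$ and its use for universal norms are due to Fontaine [12] and Ponsinet [18]. The variable $[\pi^\flat]$ is that of Breuil and Kisin [14]. The series in 2.3 are of the kind used by Berger and Colmez [6]. Approximation of $t^r$ by algebraic numbers goes back to Colmez [10].

Section 1 sets up the duality and derives the corollaries. Section 2 contains the analytic estimates. Section 3 treats non-negative weights, Section 4 proves 0.4 and 0.1, and Section 5 proves 0.6.

We write $A\ll B$ for $A\le cB$ with $c$ independent of $L$ and $n$, and $O(p^a)$ for an element of norm $\ll p^{-a}$. We put $\delta(L)=\delta(L/\mathbb Q_p)$. The absolute ramification index of $L$ is $e_L$, and $L_{\rm nr}$ is its maximal subfield unramified over $\mathbb Q_p$.

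## 1. Slopes and duality

1.1. **Bundles.** A *bundle* is a $G_K$-equivariant vector bundle on $X$, or equivalently a $(\varphi,\Gamma)$-module over the Robba ring ([4], [11]). We use the following facts.

- Without its Galois action, a bundle $\mathcal E$ is a sum of bundles $\mathcal O(\mu)$. If all the slopes $\mu$ are $\ge0$, then $H^1(X,\mathcal E)=0$ [11].
- The groups $H^i(K,\mathcal E)$ extend Galois cohomology, and $H^1$ classifies extensions. They satisfy Tate duality and have Euler characteristic $-[K:\mathbb Q_p]\operatorname{rk}\mathcal E$ [15].

The space $\mathcal E(X)$ of global sections is a Banach representation. All Banach representations are given invariant norms, and we put $\operatorname{osc}_L(y)=\sup_{g\in G_L}|gy-y|$. By Ax [1], every $y\in\mathbb C_p$ satisfies $\operatorname{dist}(y,L)\le p^2\operatorname{osc}_L(y)$. We often use that a surjection of Banach spaces admits bounded lifts.

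1.2. **Three modifications.** A bundle $\mathcal E$ is de Rham, with weights $k_i$, if its completed stalk at $\infty$ is $\bigoplus t^{k_i}B^+_{\rm dR}w_i$ with the $w_i$ invariant. Saturated subbundles and their quotients are then de Rham, and the $w_i$ can be chosen adapted to them. Changing the exponents therefore defines exact functors:
$$\mathcal E^\flat:\ k\mapsto k+1\ \ (k\le0),\qquad \mathcal E^\sharp:\ k\mapsto k-1\ \ (k\ge1),\qquad\mathcal E^+:\ k\mapsto0\ \ (k\ge1).$$
The other exponents are left unchanged. With $\mathbb B_k=B_{\rm dR}^+/t^k$, and sums over the $i$ with $k_i\ge1$, we have
$$\mathcal E^+/\mathcal E=\bigoplus\mathbb B_{k_i}w_i,\qquad\mathcal E^\sharp/\mathcal E=\bigoplus\mathbb C_p(k_i-1)w_i,\qquad t_{\mathcal E}(L)=\bigoplus Lw_i .$$
The last two are subspaces of the first.

Put $W=V^*(1)$ and $\mathcal W=W\otimes\mathcal O_X$. The Tate dual of $\mathcal V^\flat$ is $\mathcal W^\sharp$. Let $\mathcal W_{\ge\lambda}\subset\mathcal W$ be the orthogonal of $\mathcal V_{<\lambda}$. Then $(\mathcal W_{\ge\lambda})^\sharp$ is the part of $\mathcal W^\sharp$ of slopes $\ge\lambda$. The orthogonal of $F_{<\lambda}$ is the image of $H^1(K,\mathcal W_{\ge\lambda})$.

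1.3. **Approximate splittings.** Let $\tilde{\mathcal E}$ be an extension of a bundle by a de Rham bundle $\mathcal E$, and $\tilde{\mathcal E}^+$ its push-out to $\mathcal E^+$. Reduction modulo $\tilde{\mathcal E}$ gives the polar part $\operatorname{pol}:\tilde{\mathcal E}^+(X)\to\mathcal E^+/\mathcal E$. An *$\varepsilon$-splitting over $L$* is a pair $(y,z)\in\tilde{\mathcal E}^+(X)\times t_{\mathcal E}(L)$ with
$$\operatorname{osc}_L(y)\le\varepsilon,\qquad|\operatorname{pol}(y)-z|\le\varepsilon .$$
Averaging over coset representatives turns an $\varepsilon$-splitting over $L'\supset L$ into a $|[L':L]|^{-1}\varepsilon$-splitting over $L$. When constructing splittings, we may therefore adjoin a fixed finite extension to all the fields.

**1.3.1. Lemma.** *Suppose that the extension of class $\kappa\in H^1(K,W)$ has an $\varepsilon$-splitting $(y,z)$ over $L$ with $y$ above $1$. Then $|\langle\mathrm{cor}\,x,\kappa\rangle|\ll\varepsilon$ for every $x\in H^1(L,T)$ orthogonal to $\exp(z)$. This includes every $x\in H^1_g(L,T)$.*

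*Proof.* The map $\mathcal W^+(X)\to\mathcal W^+/\mathcal W$ is onto. After changing $y$ by an element of norm $\ll\varepsilon$, we may assume $\operatorname{pol}(y)=z$. Then $g\mapsto(g-1)y$ is a cocycle $G_L\to W$ of norm $\ll\varepsilon$, and its class is $\mathrm{res}\,\kappa+\exp(z)$. Pair it with $x$. The last assertion holds because $H^1_g(L,V)$ is the orthogonal of $H^1_e(L,W)=\exp t_W(L)$ [7]. □

Choose a basis of $N$ adapted to the $F_\lambda$. A coordinate of level $\lambda$ is given by pairing with some $\kappa$ orthogonal to $F_{<\lambda}$. Hence, to prove $N(L)\subset p^{-c}\sum p^{a_\lambda(L)}(N\cap F_\lambda)$ with $a_0=0$, it is enough to show
$$|\langle N(L),\kappa\rangle|\ll p^{-a_\lambda(L)}\quad\text{for each }\lambda>0\text{ and each }\kappa\perp F_{<\lambda}.\tag{1}$$
The same holds with $F^\eta$ in place of $F$.

1.4. **Consequences of the theorems.** For $V$ crystalline, saturated subbundles of $\mathcal V$ correspond to $\varphi$-stable subspaces $\Delta$ and have degree $t_H(\Delta)-t_N(\Delta)$ [11]. The functor $\flat$ lowers this degree by $\dim\mathrm{Fil}^0\Delta_K$, which gives our description of the norm slopes.

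Under the hypothesis of 0.2, $H^2(K,\mathcal V_\lambda)=0$ and $H^1_g(K,V)=\exp t_V(K)$. Moreover $\exp$ is injective for $\mathcal V$ and for $\mathcal V/\mathcal V_\lambda$. So $F^\eta_\lambda\cap H^1_g=\exp(t_\lambda)$, and 0.1 implies 0.2.

For 0.3, the Harder-Narasimhan filtration is stable under the coefficient field, so we need only test lines over that field. The whole space has slope $1/2$. The line $\mathrm{Fil}^0$, if it is $\varphi$-stable, has slope $\ge1$. Any other $\varphi$-stable line has slope $v(\alpha)$, where $\alpha$ is a root of the Hecke polynomial. If $v(a_p)\ge1/2$, the only slope is therefore $1/2$. Otherwise one root has valuation $v(a_p)$. By admissibility its line differs from $\mathrm{Fil}^0$, so it maps onto $t_V$.

Finally, apply 0.4 over each $K_m$. A norm-compatible family in the $H^1_g(K_m,T)$ then has torsion image in every $H^1(K_m,T/\mathrm{Fil}^1T)$. These torsion groups have at most $\dim V$ generators. So $\varprojlim H^1_g(K_n,T)/\varprojlim H^1(K_n,\mathrm{Fil}^1T)$ is finitely generated over $\mathbb Z_p$.

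## 2. Preliminaries

In this section $0<\lambda\le1$, and $L$ is a finite extension of $K$ with uniformizer $\pi$.

2.1. **The different of order $\lambda$.** Herbrand functions are transitive, and $s\le h_{K'/K}(s)\le s+\delta(K'/K)$. For $K\subset K'\subset L$ this gives
$$\max\bigl(\delta_\lambda(K'/K),\delta_\lambda(L/K')\bigr)\le\delta_\lambda(L/K)\le\delta_\lambda(L/K')+\delta(K'/K).\tag{2}$$

**2.1.1. Lemma.** $\delta_\lambda(L/K)\ge\lambda(\delta(L/K)-1)$.

*Proof.* Let $R=\sum a_lZ^l$ be the minimal polynomial of $\pi$ over $KL_{\rm nr}$, and put $\delta=\delta(L/K)$. The non-zero terms of $R'(\pi)$ have distinct valuations, so each has valuation $\ge\delta$. Since $\binom li=\frac li\binom{l-1}{i-1}$, the coefficient of $Z^i$ in $R(\pi(1+Z))$ has valuation $\ge\delta-v(i)$.

The Gauss valuation of this polynomial at $v(Z)=s$ is at most $1+h_{L/K}(s)$. Hence $h_{L/K}(p^{-k})\ge\delta-1-k$. As $h_{L/K}\ge0$, we get $h_{L/K}(p^{-k})+\lambda k\ge\lambda(\delta-1)$. □

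2.2. **Lemmas on analytic functions.** For $s>0$ put $|\sum p^i[x_i]|_s=\sup p^{-i}|x_i|^s$. This is a multiplicative norm on $A_{\inf}[1/p,1/[p^\flat]]$. Fix a rational $s_0\in(1/p,1)$, and let $I=[s_0,ps_0]$ and $J=\{s_0\}$. Let $B_I$ and $B_J$ be the completions for $\max(|\cdot|_{s_0},|\cdot|_{ps_0})$ and for $|\cdot|_{s_0}$.

The kernel of $\theta:B_I\to\mathbb C_p$ is $tB_I$, and $t$ is a unit of $B_J$. A bundle $\mathcal G$ gives free modules $\mathcal G(I)$ and $\mathcal G(J)$, and
$$\mathcal G(X)=\ker\bigl(\varphi-1:\mathcal G(I)\to\mathcal G(J)\bigr).$$

Put $u=[\pi^\flat]$. Let $S_I\subset B_I$ be the ring of invariants of $G_{L(\pi^{1/p^\infty})}$. It is the period ring of the completed perfection of $k_L((\pi^\flat))$, and the $u^l$, $l\in\mathbb Z[1/p]$, form an orthogonal basis of it over $L_{\rm nr}$. Define $S_J$ likewise. For $f=\sum a_lu^l$ in either ring, put
$$[f]=\sup_l\,|a_lu^l|\,\min(1,|l|_p^\lambda).$$
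Equivalently, $[f]=\sup_{k\ge0}p^{-\lambda k}\operatorname{dist}(f,S^{(k+1)})$, where $S^{(k)}$ is the closed subring of series with exponents in $p^k\mathbb Z$. It follows that
$$[fg]\le\max([f]|g|,|f|[g]),\qquad[f^{-1}]\le|f^{-1}|^2[f],\qquad[\varphi f]\le[f],$$
and that $[\log f]\le[f]$ for $f$ near $1$.

For $g\in G_{L_{\rm nr}}$ put $i(g)=\min(1,v(g\pi/\pi-1))$. Thus $i=1$ on $G_L$.

**2.2.1. Lemma.** *For $f\in S_I$ we have $|gf-f|\ll i(g)^{-\lambda}[f]$.*

*Proof.* We have $gu^l=[w^l]u^l$, where the brackets denote a Teichmüller lift and $v(w^l-1)\ge i(g)/|l|_p$. If $v(w^l-1)\ge p^j$ with $j\ge0$, this lift is $(1+y)^{p^j}$ with $|y|\le p^{-s_0}$, so it is $1+O(p^j)$. Hence
$$|gu^l-u^l|\ll|u^l|\min(1,|l|_p/i(g))\le|u^l|\,i(g)^{-\lambda}\min(1,|l|_p^\lambda).\qquad\square$$

**2.2.2. Lemma.** *Let $P\in\mathcal O_{L_{\rm nr}}[u]$ have degree $\le e_L$, and suppose that $P(\pi)$ lies in a subextension $F$ of $L/\mathbb Q_p$. Then $[P]\le p^{2-\delta_\lambda(L/F)}$.*

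*Proof.* The minimal polynomial of $\pi$ over $FL_{\rm nr}$ divides $P-P(\pi)$ integrally. So $P(\pi(1+Z))-P(\pi)$ has Gauss valuation $\ge h_{L/F}(s)$ at $v(Z)=s$.

Write $P=\sum a_ju^j$, take $1\le l\le e_L$ and put $k=v(l)$. The coefficient of $Z^{p^k}$ is $\sum_{j\ge1}a_j\binom j{p^k}\pi^j$. Its non-zero terms have distinct valuations and $\binom l{p^k}$ is a unit, so its valuation is $\le v(a_l)+1$. Taking $s=p^{-k}$ gives $v(a_l)+2\ge h_{L/F}(p^{-k})\ge\delta_\lambda(L/F)-\lambda k$. □

For $z\in L$, let $P_z\in L_{\rm nr}[u]$ be the polynomial of degree $<e_L$ with $\theta(P_z)=z$. Then
$$|P_z|\le p|z|,\qquad[P_z]\le p^{3-\delta_\lambda(L/F)}|z|\quad\text{for } z\in F.\tag{3}$$

**2.2.3. Lemma.** *Let $f\in B_I$ and $\varepsilon>0$. There are a finite $K'/K$ and $z\in K'$ such that, for every finite $L\supset K'$, some $f'\in S_I$ satisfies*
$$|f-f'|\le\varepsilon,\qquad[f']\ll p^{-\delta_\lambda(L/K)},\qquad\theta(f')=z.$$
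*If $\theta(f)$ is algebraic, we can take $z=\theta(f)$.*

*Proof.* The $f$ for which the first assertion holds for all $\varepsilon$ form a closed $\mathbb Q_p$-subalgebra, stable under inversion in $B_I$. So we may assume that $f$ is the Teichmüller lift of some $x\in\mathcal O_{\mathbb C_p}^\flat$.

Choose an algebraic $z_m\equiv(x^{1/p^m})^\sharp\pmod p$. Then $P_{z_m}^{p^m}\equiv f$ modulo $(p,[p^\flat])^{m+1}$. Take $f'=P_{z_m}^{p^m}$ with $m$ large, and use (2) and (3). For the last assertion, start from $\varepsilon/p$ and add $P_{\theta(f)-z}$. □

**2.2.4. Lemma.** *Let $M_0\in\mathrm{GL}_r(\mathbb Q_p)$ satisfy $|M_0^{-k}|\ll p^{-\lambda k}$ for $k\ge0$. Then $M_0\varphi-1:S_I^r\to S_J^r$ has a linear right inverse $\alpha\mapsto b$ with $|b|\ll|\alpha|$ and $[b]\ll[\alpha]$.*

*Proof.* We define it on monomials $\alpha=au^l$.

If $l\ge e_L$, take $b=-\sum_{k\ge0}(M_0\varphi)^k\alpha$. The $k$-th term has norm $\le|M_0|^kp^{-s_0(p^k-1)}|\alpha|$, and its exponent is $p^kl$.

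If $l<e_L$, take $b=\sum_{k\ge1}(M_0\varphi)^{-k}\alpha$. The $k$-th term has norm $\ll p^{-\lambda k}|\alpha|$. Replacing $l$ by $l/p^k$ multiplies $\min(1,|l|_p^\lambda)$ by at most $p^{\lambda k}$. Both estimates follow in each case. □

2.3. **Nearly invariant sections.** Given finitely many bundles, restrict their $(\varphi,\Gamma)$-modules to a compact annulus close to the boundary and apply a suitable $\varphi^{-n_0}$. This gives closed subrings $R_I\subset B_I$, $R_J\subset B_J$ and free submodules $D_I\subset\mathcal G(I)$, $D_J\subset\mathcal G(J)$, exact in $\mathcal G$. They have the following properties ([2], [4], [9]).

- $R_I$ is the ring of Laurent series in an element $Y$, over a finite unramified extension of $\mathbb Q_p$, that converge on a closed annulus. It carries the supremum norm and contains $t$, and $\theta(Y)$ is algebraic. The ring $R_J$ corresponds to a boundary circle.
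- A basis of $D_I$ is a basis of $\mathcal G(I)$. Restriction and $\varphi$ carry it to bases of $D_J$.
- A bounded operator $\nabla$ commutes with $\varphi$, and $g=\exp(\log\chi(g)\nabla)$ for $g$ in an open subgroup of $G_K$, where $\chi$ is the cyclotomic character. On $R_I$ we have $\nabla=t\partial$, with $\partial$ a bounded derivation and $\partial Y$ a unit.

**2.3.1. Proposition.** *Let $\mathcal G\subset\mathcal G'$ be bundles, and suppose that the slopes of $\mathcal G$ are $\ge\lambda$. There are a finite $K'/K$ and a constant $c$ such that the following holds for all finite $L\supset K'$ and all $\rho\ge c\,p^{-\delta_\lambda(L/K)}$. Call $y$ regular if*
$$|y|\le c\quad\text{and}\quad|gy-y|\le c\,\rho\,i(g)^{-\lambda}\ \text{ for all }g\in G_{K'L_{\rm nr}}.$$

1. *If $\mathcal G'/\mathcal G=\mathcal O_X$, then $1$ has a regular lift to $\mathcal G'(X)$.*
2. *Suppose that $\mathcal G'/\mathcal G$ is supported at $\infty$ and killed by $t$. Then it has a $\mathbb C_p$-basis of regular elements $q_j$ with $\max|a_j|\le c\,|\sum a_jq_j|$ for all $a_j\in\mathbb C_p$. Moreover $\sum\theta(f_j)q_j$ has a regular lift to $\mathcal G'(X)$ whenever $f_j\in S_I$, $|f_j|\le1$ and $[f_j]\le\rho$.*

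*Proof.* Fix a basis $\mathbf x$ of $D_I(\mathcal G)$, with Frobenius matrix $M$. By the classification of bundles there is $U\in\mathrm{GL}_r(B_I)$ such that $M_0=U^{-1}M\varphi(U)$ satisfies the hypothesis of 2.2.4.

Let $\varepsilon$ be small, depending only on the bundles. Call $f\in S_I$ or $S_J$ *flat* if $[f]\ll p^{-\delta_\lambda(L/K)}$. Here the constant may depend on $\varepsilon$; the constants in estimates of the form $\ll\varepsilon$ will not. By 2.2.3, for $K'$ large there are flat $U'$ and $Y'$ within $\varepsilon$ of $U$ and $Y$, with $\theta(Y')=\theta(Y)$.

*Change of variable.* For small $\beta\in B_I$ and $x\in D_I$, put $x^\beta=\sum_k\beta^k\nabla^kx/k!$, and likewise over $J$. This operation is compatible with products and with morphisms. For $K'$ large and $g\in G_{K'}$,
$$g(x^\beta)=x^{g\beta+\log\chi(g)},\quad\varphi(x^\beta)=(\varphi x)^{\varphi\beta},\quad x^{\beta+\beta'}=\sum_k\frac{\beta'^k}{k!}(\nabla^kx)^\beta,\quad t^\beta=\exp(\beta)t.$$
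We have $(Y^\beta-Y)/\nabla Y=\beta+\sum_{k\ge2}c_k\beta^k$, where $c_k\in R_I$ and $|c_k|$ grows at most geometrically. Also $(Y'-Y)/\nabla Y$ lies in $B_I$ and has norm $\ll\varepsilon$. So $Y^\beta=Y'$ has a solution $\beta$ with $|\beta|\ll\varepsilon$.

For $f$ in $R_I$ or $R_J$ we then have $f^\beta=f(Y')$. The product rule gives $[f^\beta]\ll|f|\,p^{-\delta_\lambda(L/K)}$. In particular $t^\beta$ is flat, and so is
$$\varphi\beta-\beta=\log\bigl(\varphi(t^\beta)/pt^\beta\bigr)\in S_J.$$
For fixed $x\in D_J$, the coordinates of $x^\beta$ and $x^{\varphi\beta}$ in the basis $\mathbf x^\beta$ are therefore flat. They differ from the coordinates of $x$ in $\mathbf x$ by $\ll\varepsilon$.

Since $g\beta+\log\chi(g)-\beta=\log(g(t^\beta)/t^\beta)$, Lemma 2.2.1 shows that $x^\beta$ is regular for each fixed $x\in D_I(\mathcal G')$, once $c$ is large.

*The Frobenius equation.* In the basis $\mathbf x^\beta U'$, the Frobenius matrix $M_0'$ is flat and $|M_0'-M_0|\ll\varepsilon$. Consider the submultiplicative norm $\|f\|=\max(|f|,[f]/\rho)$. For $c$ large, $\|M_0'-M_0\|\ll\varepsilon$.

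By 2.2.4, $M_0\varphi-1$ has a right inverse whose $\|\cdot\|$-norm is bounded independently of $L$, $\rho$ and $\varepsilon$. For $\varepsilon$ small, a geometric series gives such an inverse for $M_0'\varphi-1$.

*Conclusion.* In case 1, fix $x\in D_I(\mathcal G')$ above $1$ and put $y_0=x^\beta$. In case 2, fix $x_j\in D_I(\mathcal G')$ lifting a basis of $\mathcal G'/\mathcal G$. Let $q_j$ be the image of $x_j^\beta$, which is close to that of $x_j$, and put $y_0=\sum f_jx_j^\beta$.

In both cases $(\varphi-1)y_0$ lies in $\mathcal G(J)$, and its coordinates have $\|\cdot\|\ll1$. So it equals $(\varphi-1)b$ for some $b\in\mathcal G(I)$ whose coordinates have $\|\cdot\|\ll1$. Then $y_0-b$ is a global section with the required image. It is regular by 2.2.1, after enlarging $c$. □

2.4. **Elements of trace zero.** Let $E$ be the minimal polynomial of $\pi$ over $L_{\rm nr}$, and put $\xi_L=E(u)$. This generates the kernel of $\theta$ on $A_{\inf}$. Since $v(E'(\pi))=\delta(L)$, we have $[\xi_L]\le p^{1-\delta(L)}$ for $\lambda=1$. So the image of $\xi_L^r$ in $\mathbb C_p(r)\subset\mathbb B_{r+1}$ satisfies
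$$1\ll|\xi_L^r|\ll1,\qquad\operatorname{osc}_L(\xi_L^r)\ll p^{-\delta(L)}.\tag{4}$$

**2.4.1. Lemma.** *Let $L/F$ be a totally ramified Galois extension of degree $m$, with $i(g)\ge\sigma>0$ on $G_F$. Let $\omega\in\mathbb C_p(r)$ with $|\omega|\le1$, and put $\varepsilon=\max(\operatorname{osc}_F\omega,\,p^{-\delta(L)})$. For every $a\in L$ with $\operatorname{Tr}_{L/F}a=0$, there is $z\in L$ with $\operatorname{Tr}_{L/F}z=0$ and*
$$|a\omega-z|\ll\varepsilon|a|\quad\text{in }\mathbb B_{r+1}.$$
*The constant depends only on $p,r,m,\sigma$.*

*Proof.* For $r=0$ we first take $z_0\in L$ with $|a\omega-z_0|\ll\varepsilon|a|$, by Ax's theorem, and go to the last paragraph. Suppose $r\ge1$ and $1/p<|a|\le1$. By (4) and Ax's theorem, there is $a'\in L$ with $|a\omega-a'\xi_L^r|\ll\varepsilon$.

Let $\Phi\in L_{\rm nr}[u]$ be a primitive of $rP_{a'E'(\pi)}E^{r-1}$. Taylor's formula at $\pi$ gives, in $\mathbb B_{r+1}$,
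$$\Phi(u)-\Phi(\pi)=a'E'(\pi)^r(u-\pi)^r=a'\xi_L^r .$$
The coefficients of $\Phi'$ are $O(p^{\delta(L)})$, so $[\Phi]\ll p^{-\delta(L)}$ for $\lambda=1$. By 2.2.1, $\operatorname{osc}_F\Phi(u)\ll\varepsilon$. Put $z_0=-\Phi(\pi)$.

In both cases $\operatorname{osc}_F(a\omega-z_0)\ll\varepsilon|a|$. The average of $a\omega$ over representatives of $G_F/G_L$ has norm $\ll\varepsilon|a|$, because $a$ has trace zero. So $z=z_0-\frac1m\operatorname{Tr}_{L/F}z_0$ works. □

## 3. The case of non-negative weights

We prove 0.5. Let $\lambda>0$ and $\kappa\perp F_{<\lambda}$. By 1.2, $\kappa$ comes from an extension $\tilde{\mathcal E}$ of $\mathcal O_X$ by $\mathcal E=\mathcal W_{\ge\lambda}$. The weights of $\mathcal E$ are $\le1$. So $\mathcal E^+=\mathcal E^\sharp$ has slopes $\ge\lambda$, and $\mathcal E^+/\mathcal E=\mathbb C_p\otimes_Kt_{\mathcal E}(K)$.

Apply 2.3.1 (1) to $\mathcal E^+\subset\tilde{\mathcal E}^+$, with the smallest permitted $\rho$. For $L\supset K'$ it gives $y$ above $1$ with $\operatorname{osc}_L(y)\ll p^{-\delta_\lambda(L/K)}$. By Ax's theorem, the distance from $\operatorname{pol}(y)$ to $t_{\mathcal E}(L)$ satisfies the same bound. So we have an $\varepsilon$-splitting with $\varepsilon\ll p^{-\delta_\lambda(L/K)}$.

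For arbitrary $L$, work over $LK'$, use (2) and average. Lemma 1.3.1 and (1) finish the proof. □

## 4. The general proof

Let $K_\infty/K$ be as in 0.4. Fix $0<\lambda\le1/d$ and put $\nu=d\lambda$.

For a $\mathbb Z_p$-extension with generator $\gamma$, let $A_k=\mathbb Q_p[\gamma]/(\gamma-1)^k$, viewed as a representation of $G_K$ with an augmentation to $\mathbb Q_p$. Below, $A$ is one of the $A_k$. For other towers, $A=\mathbb Q_p$.

**4.0.1. Proposition.** *Let $\mathcal E$ be a de Rham bundle such that $\mathcal E^\sharp$ has slopes $\ge\lambda$. Every extension $\tilde{\mathcal E}$ of $A\otimes\mathcal O_X$ by $\mathcal E$ has an $\varepsilon_n$-splitting over $K_n$, with $\varepsilon_n\ll p^{-\nu n}$, above an element of augmentation $1$.*

4.1. **Setting up.** By 1.3 we may replace $K_n$ by $K'K_{a+n}$, with $K'$ and $a$ fixed. So we assume that $K_0=K$, that $K_\infty/K$ is totally ramified with uniform group, and that $K$ contains the finitely many fields supplied below by 2.3.1.

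Let $G$ be the Galois group. Sen's theorem [21] states that $G^{e_Kn+c}\subset\mathrm{Gal}(K_\infty/K_n)\subset G^{e_Kn-c}$ in the upper numbering. Passing to the lower numbering gives $\delta(K_n/K)=n+O(1)$. It also gives, for $m<n$ and $g\in G_{K_m}\smallsetminus G_{K_{m+1}}$,
$$p^{-d(n-m)}\ll v(g\pi_n/\pi_n-1)\ll p^{-d(n-m)}.\tag{5}$$

In $h_{K_n/K_m}(p^{-k})$, keep only the $g$ that do not fix $K_j$, where $j=n-k/d-O(1)$. For these $g$ the minimum is $v(g\pi_n/\pi_n-1)$, so they contribute at least $\delta(K_j/K_m)-1$ when $j\ge m$. Hence $h_{K_n/K_m}(p^{-k})\ge n-m-k/d-O(1)$. Since this function is non-negative and $\nu\le1$,
$$\delta_\lambda(K_n/K_m)\ge\nu(n-m)-O(1).\tag{6}$$

We need $\vartheta\in\mathbb C_p(1)$ with $1\ll|\vartheta|\ll1$ and $\operatorname{osc}_{K_m}\vartheta\ll p^{-m}$ for $m\le n$. If $d\ge2$, take $\vartheta=\xi_{K_n}$, and apply 2.2.1, 2.2.2, (5) and (6) with exponent $1/d$.

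If $d=1$, the class of $\eta$ is a $K$-basis of $H^1(K,\mathbb C_p)$ by Tate [22]. So $\log\chi(g)=s\eta(g)+(g-1)b$ with $s\in K$ and $b\in\mathbb C_p$. After enlarging $K$ and subtracting an algebraic number from $b$, we may assume that $b$ and $s\eta$ are small. Take $\vartheta=t\exp(-b)$. It is independent of $n$, and $g\vartheta=\exp(s\eta(g))\vartheta$.

4.2. **Two approximation lemmas.** Let $m_0$ be large and $n\ge m_0$. Put $\rho=p^{-\nu(n-m_0)}$. On any Banach representation define
$$\|y\|=\max\Bigl(|y|,\ \max_{m_0\le m\le n}p^{\nu(m-m_0)}\operatorname{osc}_{K_m}(y)\Bigr)\ \le\ |y|/\rho .$$
In this paragraph the implied constants are independent of both $n$ and $m_0$.

By (6), Proposition 2.3.1 applies to $L=K_n$ and $\rho$. By (5), regular elements have $\|y\|\ll1$. By Ax's theorem, every $a\in\mathbb C_p$ with $\|a\|\ll1$ satisfies
$$\Bigl|a-\sum_{m=m_0}^nb_m\Bigr|\ll\rho\quad\text{for some }b_m\in K_m\text{ with }|b_m|\ll p^{-\nu(m-m_0)}.\tag{7}$$

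**4.2.1. Lemma.** *Every $q\in\mathcal E^+/\mathcal E^\sharp$ has a lift $y\in\mathcal E^+(X)$ with $\|y\|\ll\|q\|$.*

*Proof.* Every bundle between $\mathcal E^\sharp$ and $\mathcal E^+$ has slopes $\ge\lambda$. By dévissage it suffices to treat $q\in\mathcal G'/\mathcal G$ as in 2.3.1 (2), with $\|q\|\le1$.

Write $q=\sum a_jq_j$. The $q_j$ are regular, so $\|a_j\|\ll1$. Decompose $a_j$ as in (7) and put $f_j=\sum_mP_{b_m}$. By (3) and (6), $|f_j|\ll1$ and $[f_j]\ll\rho$. So $\sum\theta(f_j)q_j$ has a lift with $\|\cdot\|\ll1$. The remainder has norm $\ll\rho$, and it has a lift of norm $\ll\rho$ because $H^1(X,\mathcal G)=0$. □

**4.2.2. Lemma.** *Let $r\ge0$ and $q\in\mathbb C_p(r)$ with $\|q\|\le1$. In $\mathbb B_{r+1}$ we can write $q=z+q_0+q_1+q_2$ with*
$$z\in K_n,\qquad q_0\in K_{m_0}\vartheta^r,\qquad\|q_1\|\ll p^{-m_0},\qquad|q_2|\ll\rho .$$
*If $d\ge2$ or $r=0$, we can take $q_0=0$.*

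*Proof.* For $r=0$ this is (7). In general write $q=a\vartheta^r$. Then $\|a\|\ll1$, and we decompose $a$ as in (7).

Let $\mathrm{tr}_k:K_n\to K_k$ be the normalized trace. By the estimate for the different, $\mathrm{tr}_k(\mathcal O_{K_n})$ has valuation $-(d-1)(n-k)+O(1)$. We claim that, up to an element of norm $\ll\rho$,
$$a=a_0+\sum_{m_0<k\le n}c_k,\qquad a_0\in K_{m_0},\quad c_k\in K_k,\quad\mathrm{tr}_{k-1}c_k=0,\quad|c_k|\ll p^{-\nu(k-m_0)} .$$

If $d=1$, the $\mathrm{tr}_k$ are uniformly bounded. Take $a_0=\mathrm{tr}_{m_0}\sum b_m$ and $c_k=(\mathrm{tr}_k-\mathrm{tr}_{k-1})\sum_{m\ge k}b_m$.

If $d\ge2$, choose $b'_m\in K_n$ with $\mathrm{tr}_mb_m'=b_m$ and $|b'_m|\ll p^{-(d-1)(n-m)}|b_m|$. Since $d-1\ge\nu$, we have $|b_m'|\ll\rho$, and $|\mathrm{tr}_kb'_m|\ll p^{-\nu(k-m_0)}$ for $k\ge m$. Take $a_0=0$ and $c_k=-(\mathrm{tr}_k-\mathrm{tr}_{k-1})\sum_{m<k}b'_m$. This proves the claim.

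By (5), Lemma 2.4.1 applies uniformly to the extensions $K_k/K_{k-1}$. It gives $z_k\in K_k$ with $|c_k\vartheta^r-z_k|\ll p^{-k}|c_k|$. For $m\ge k$, the oscillation of this difference under $G_{K_m}$ is $\ll p^{-m}|c_k|$. As $\nu\le1$, we get $\|c_k\vartheta^r-z_k\|\ll p^{-k}$. Take $z=\sum z_k$, $q_0=a_0\vartheta^r$ and $q_1=\sum(c_k\vartheta^r-z_k)$. □

4.3. **Proof of 4.0.1 and of Theorem 0.4.** The push-out of $\tilde{\mathcal E}$ to $\mathcal E^\sharp$ corresponds to an extension of $\mathcal O_X$ by $A^*\otimes\mathcal E^\sharp$. Apply 2.3.1 (1) to it and evaluate the resulting section at $1\in A$. Since $\operatorname{osc}_{K_m}(1)\ll p^{-m}$, we obtain $y$ above $1$ with $\|y\|\ll1$ and $q=\operatorname{pol}(y)\in\mathcal E^\sharp/\mathcal E$.

Apply 4.2.2 to each component of $q$, writing $q=z+q_0+q_1+q_2$. By 4.2.1 there is $y'\in\mathcal E^+(X)$ with $\|y'\|\ll\|q_1\|$ such that $q'=q_1-\operatorname{pol}(y')$ lies in $\mathcal E^\sharp/\mathcal E$. Then
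$$\operatorname{pol}(y-y')=z+q_0+q_2+q',\qquad\|q'\|\le c\,p^{-m_0}\|q\|,$$
with $c$ independent of $m_0$. Fix $m_0$ with $c\,p^{-m_0}\le1/p$, and repeat the process with $q'$. After finitely many steps we have $y$ above $1$ with $\|y\|\ll1$ and
$$\operatorname{pol}(y)\in t_{\mathcal E}(K_n)+Q_0+O(p^{\nu n}).$$
Here $Q_0=0$ if $d\ge2$, and $Q_0=\bigoplus_{k_i\ge2}K_{m_0}\vartheta^{k_i-1}w_i$ if $d=1$.

In the second case $Q_0$ is a finite-dimensional representation of $G\simeq\mathbb Z_p$, independent of $n$. It has no invariants, since $\mathbb C_p(r)^{G_K}=0$ for $r\neq0$. Let $\tilde\gamma\in G_K$ lift a generator. There is a polynomial $\mu$ over $\mathbb Q_p$ with $\mu(1)=1$ and $\mu(\tilde\gamma)Q_0=0$. Replacing $y$ by $\mu(\tilde\gamma)y$ proves 4.0.1.

For 0.4, apply this to $\mathcal E=\mathcal W_{\ge\lambda}$ with exponent $\min(\lambda,1/d)$, and use 1.3.1 and (1). □

**Remark.** Suppose that the weights of $V$ are $\le1$ and that $H^1_e(K,V)=H^1_g(K,V)$. Then $\mathcal V^+(X)$ maps onto $\mathbb C_p\otimes t_V(K)$, so the exponentials over the $K_n$ are uniformly bounded. Taking traces gives $N(K_n)\supset p^{n+c}N$. If all norm slopes are $\ge1/d$, Theorem 0.4 therefore yields $N(K_n)\asymp p^nN$. This covers supersingular elliptic curves in every such tower of dimension $\ge2$.

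4.4. **Proof of Theorem 0.1.** We return to the original field $K$ and its $\mathbb Z_p$-extension.

Let $\mathcal E$ be de Rham. Since $\eta\ne0$ in $H^1(K,B_{\rm dR})$ [22], every map $A_k\to\mathcal E$ factors through $\mathbb Q_p$. Put $\mathcal P(\mathcal E)=\varinjlim_k\mathrm{Ext}^1(A_k,\mathcal E)$. The sequences $0\to A_k\xrightarrow{\gamma-1}A_{k+1}\to\mathbb Q_p\to0$ give an exact sequence
$$0\to H^0(K,\mathcal E)\xrightarrow{\cup\eta}H^1(K,\mathcal E)\to\mathcal P(\mathcal E)\xrightarrow{\gamma-1}\mathcal P(\mathcal E)\to H^2(K,\mathcal E).\tag{8}$$
So $\mathcal P(\mathcal E)$ is a cofinitely generated torsion $\mathbb Q_p[[\gamma-1]]$-module. By the Euler characteristic formula, its corank is at least $[K:\mathbb Q_p]\operatorname{rk}\mathcal E$.

For $0<\lambda\le1$, let $C'_\lambda\subset H^1(K,W)$ consist of the classes whose image in $\mathcal P(\mathcal W)$ comes from $\mathcal P(\mathcal W_{\ge\lambda})$. Let $C_\lambda\subset C'_\lambda$ consist of those whose image comes from $(\gamma-1)\mathcal P(\mathcal W_{\ge\lambda})$.

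By (8), $C_\lambda'$ is the inverse image of $\eta\cup H^0(K,\mathcal W/\mathcal W_{\ge\lambda})$. By duality, $C'_\lambda=(F^\eta_{<\lambda})^\perp$. The map $\mathcal P(\mathcal W_{\ge\lambda})\to\mathcal P(\mathcal W)$ has finite-dimensional kernel, so (8) also gives
$$\dim C_\lambda\ge[K:\mathbb Q_p]\operatorname{rk}\mathcal W_{\ge\lambda}+h^0,\qquad h^0=\dim H^0(K,W).\tag{9}$$

*Upper bound.* Let $\kappa\in C_\lambda'$. Some extension of an $A_k$ by $\mathcal W_{\ge\lambda}$ maps to the extension of class $\kappa$, inducing the inclusion and the augmentation. By 4.0.1 and 1.3.1, $|\langle N(K_n),\kappa\rangle|\ll p^{-\lambda n}$. Now use (1).

*Lower bound.* If $\kappa\in C_\lambda$, that extension can be taken to be the restriction to $(\gamma-1)A_{k+1}$ of an extension of $A_{k+1}$. Apply 4.0.1 to the larger extension, and then apply $\tilde\gamma-1$ to the splitting. This gives a splitting for $\kappa$ with $z\in(\gamma-1)t_W(K_n)$.

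Let $Y_n\subset H^1(K_n,T)$ be the orthogonal of $\exp((\gamma-1)t_W(K_n))$. Let $M_n$ be the image of $\mathrm{cor}\,Y_n$ in $H^1(K,V)$. By 1.3.1,
$$|\langle M_n,\kappa\rangle|\ll p^{-\lambda n}\quad\text{for }\kappa\in C_\lambda.\tag{10}$$
A class $x$ lies in $Y_n$ exactly when $(\gamma-1)x\in H^1_g$. Since $p^nx-\mathrm{res}\,\mathrm{cor}\,x$ is a multiple of $(\gamma-1)x$ in the group ring, we have $N(K_n)=M_n\cap H^1_g(K,V)$.

We now bound the index of $M_n$. Put $r=\dim_{\mathbb Q_p}t_W(K)$ and $Z_n=H^1(K_n,T)/Y_n$. The module $Z_n$ is torsion-free, and $Z_n\otimes\mathbb Q_p$ embeds in $r$ copies of the augmentation ideal of $\mathbb Q_p[\mathrm{Gal}(K_n/K)]$. Hence
$$\#\,Z_n/(\gamma-1)Z_n=|\det(\gamma-1\mid Z_n)|^{-1}\le p^{rn}.$$
The cokernel of $\mathrm{cor}:H^1(K_n,T)\to H^1(K,T)$ is dual to a subgroup of the $p^n$-torsion of $H^1(K_\infty/K,H^0(K_\infty,W/T^*(1)))$. The latter group has corank $h^0$, so the cokernel has order $\ll p^{h^0n}$. Thus $M_n$ has index $\ll p^{(r+h^0)n}$ in the image of $H^1(K,T)$.

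Put $C_0=H^1(K,W)$. Choose a basis $\kappa_i$ adapted to the filtration $(C_\lambda)$, with levels $\mu_i$, and set
$$M_n'=\{x\in H^1(K,V):\ |\langle x,\kappa_i\rangle|\le p^{-\mu_in}\text{ for all }i\}.$$
By (10), $M_n\subset p^{-c}M_n'$. By (9),
$$\sum_i\mu_i=\int_0^1\dim C_\lambda\,d\lambda\ \ge\ [K:\mathbb Q_p]\deg\mathcal W^\sharp+h^0=r+h^0 .$$
So the inclusion has bounded index, and $M_n\asymp M_n'$.

Finally, $F^\eta_\lambda$ is orthogonal to $C_\mu$ for $\mu>\lambda$. Hence $p^{\lambda n+c}(N\cap F^\eta_\lambda)\subset M_n\cap H^1_g(K,V)=N(K_n)$ for $c$ large. □

## 5. A tower in which the norms do not shrink

Let $V$ be as in 0.6. It is its own Tate dual, and $\exp$ identifies $H^1_g(\mathbb Q_p,V)$ with the line $t_V(\mathbb Q_p)=\mathbb Q_pw$.

Put $b=1-a$, and write $\mathbb C_p\otimes V=\mathbb C_p\mathbf e_a\oplus\mathbb C_p\mathbf e_b$ with $g\mathbf e_k=\chi(g)^k\mathbf e_k$. Choose a basis $\tau_1,\tau_2$ of $T$ such that $\mathbb C_p\mathbf e_a$ is spanned by $\alpha\tau_1+\tau_2$ for some $\alpha\in\mathbb C_p$. For $\ell\ge1$ put $T_\ell=\mathbb Z_p\tau_1\oplus p^\ell\mathbb Z_p\tau_2$.

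Suppose that $G_L$ acts trivially on $T/p^{\ell+2}$. Call a cocycle $x=x_1\tau_1+p^\ell x_2\tau_2:G_L\to T_\ell$ *special* if

- its class lies in $H^1_e(L,V)$, and
- $x_1\bmod p$ cuts out an extension of degree $p$ with ramification break $\ge e_L$.

We show that a special cocycle is the norm of another one, and then that special cocycles exist.

5.1. **Two lemmas on ramification.**

**5.1.1. Lemma.** *Let $F''/F$ be cyclic of degree $p^{i+1}$, with subextension $F'$ of degree $p^i$. If $F'/F$ has an upper break $\ge e_F$, then $F''/F'$ is ramified with break $\ge e_{F'}$.*

*Proof.* Let $s$ be the largest upper break of $F'/F$, and let $\psi$ be a character of $F^\times$ defining $F''$. Then $\psi^p$ is non-trivial on units of level $s$, so $\psi$ is non-trivial on units of level $s+e_F$. The upper ramification group of $F''/F$ therefore equals $\mathrm{Gal}(F''/F')$ on $(s,s+e_F]$. In the lower numbering this interval has length $e_{F'}$. □

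**5.1.2. Lemma.** *Let $\psi:G_F\to\mathbb Q_p/p^j\mathbb Z_p$ satisfy $\psi(g)\equiv(g-1)\beta\pmod{p^j\mathcal O_{\mathbb C_p}}$ for some $\beta\in\mathbb C_p$. Then $\psi$ is a character, and the field $F'$ that it cuts out has $\delta(F'/F)\le3$.*

*Proof.* The first assertion is the cocycle identity. We may assume $j=0$. By Ax's theorem there is $\beta'\in F'$ with $|\beta-\beta'|\le p^2$. Let $[F':F]=p^m$ and $\psi(\gamma)=p^{-m}$. The element $p^{-m}-(\gamma-1)\beta'$ has norm $\le p^2$ and trace $1$. So $p^2\in\operatorname{Tr}(\mathcal O_{F'})$. □

5.2. **The inductive step.**

**5.2.1. Proposition.** *There are $\ell$ and a finite $F/\mathbb Q_p$ with the following property. Let $L\supset F$, let $x$ be special over $L$, and let $L'$ be cut out by $x_1\bmod p$. Then there is a special $x'$ over $L'$ with $\mathrm{cor}\,x'=x$ in $H^1(L,V)$.*

*Proof.* The subspace $H^1_e(L,V)$ is isotropic and $\det T_\ell\simeq\mathbb Z_p(1)$. So $x\cup x=0$ in $H^2(L,\det T_\ell)\simeq\mathbb Z_p$. As $p$ is odd, $x_1\cup x_2=0$ modulo $p$.

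The field $L$ contains $\mu_p$. Hence $x_2\bmod p$ is the Kummer character of a norm $N_{L'/L}(c_1)$. Put $c_2=N_{L'/L}(c_1)/c_1^p$. This element has norm $1$, and its Kummer character on $G_{L'}$ is $x_2\bmod p$. The hypothesis on the break gives $i(g)\ge1/p$ on $G_L$, and hence $v(c_2-1)\ge1/p$.

Let $\beta_2=\log[c_2^\flat]\in(B^+_{\rm cris})^{\varphi=p}$. For $g\in G_{L'}$ we have $(g-1)\beta_2=k(g)t$ with $k\equiv x_2\pmod p$. Choose $\beta_1$ in the same space with $\theta(\beta_1)=\alpha\log c_2$. We can arrange $|\beta_i/t|\le c_0$, with $c_0$ independent of $L$ and $\ell$. Fix $\ell$ with $p^{\ell-2}\ge\max(c_0,1)$.

The section $y_0=t^{-1}(\beta_1\tau_1+\beta_2\tau_2)$ of $\mathcal V^\sharp$ has polar part $(\log c_2)\,\omega$, where
$$\omega=t^{-1}(\alpha\tau_1+\tau_2)\in\mathbb C_p(a-1)w$$
is a fixed vector. Write $o(1)$ for quantities that tend to $0$ as $F$ grows, uniformly in $L\supset F$. Both $\operatorname{osc}_L\omega$ and $p^{-\delta(L)}$ are $o(1)$, and $\log c_2$ is bounded and has trace zero. By 2.4.1 there is $y=y_0+o(1)$ in $\mathcal V^+(X)$ whose polar part $z$ lies in $t_V(L')$ and has trace zero.

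For $F$ large and $g\in G_{L'}$, the first coordinate of $(g-1)y$ has absolute value $\le c_0$. The second is $k(g)+o(1)$, so it is congruent to $x_2(g)$ modulo $p$. Therefore
$$x'_g=p^{-1}x_g-p^{\ell-1}(g-1)y\qquad(g\in G_{L'})$$
takes values in $T_\ell$, and $x'_1\equiv x_1/p\pmod p$.

The class of $x'$ is $p^{-1}\mathrm{res}\,x-p^{\ell-1}\exp(z)$. It lies in $H^1_e$ and has corestriction $x$. Lemma 5.1.1, applied to $x_1\bmod p^2$, shows that $x'$ is special. □

5.3. **The first cocycle.**

**5.3.1. Proposition.** *For any $\ell$ and $F$, there are a finite $L_0\supset F$ and a special cocycle over $L_0$ whose corestriction to $H^1(\mathbb Q_p,V)$ is non-zero.*

*Proof.* Let $\mathcal Z$ be the Banach space of pairs $(y,z)\in\mathcal V^+(X)\times\mathbb B_{a+1}$ with $\operatorname{pol}(y)=zw$. We first show that
$$\mathcal Z\to\mathbb C_p\otimes V,\qquad(y,z)\mapsto\theta(y-zw)=f_a\mathbf e_a+f_b\mathbf e_b$$
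is onto. The pairs with $y=0$ give $\mathbb C_p\mathbf e_a$.

Let $\mathcal V'$ be the kernel of $\mathcal V^+\to\mathbb C_p\mathbf e_b$. It has rank $2$ and degree $a-1>0$. It contains $\mathcal V^\flat$, which is $\mathcal O(-1/2)$ because $\mathrm{Fil}^1V=0$. So $\mathcal V'$ has no quotient line bundle of negative degree, and $H^1(X,\mathcal V')=0$. This proves surjectivity.

The map $\mathcal Z\to\mathbb B_{a+1}$ is open, and $\overline{\mathbb Q}_p$ is dense in $\mathbb B_{a+1}$ [10]. So the pairs with $z$ algebraic are dense in $\mathcal Z$. Since $a$ and $b$ are both non-zero, for any $\varepsilon>0$ there is such a pair with
$$s=af_a\mathbf e_a+bf_b\mathbf e_b,\qquad|s-\tau_1|<\varepsilon .$$
This is the step that fails for elliptic curves, where $b=0$. By adding a small element of $\mathbb Q_p$ to $z$, we also make its trace to $\mathbb Q_p$ non-zero.

Enlarge $F$ so that $z\in F$ and $x_g=(g-1)y$ lies in $T$ for $g\in G_F$. The class of $x$ is $\exp(zw)$, and $x_g=(g-1)(f_a\mathbf e_a+f_b\mathbf e_b)$.

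Let $F_n/F$ be cut out by $T/p^n$ and $x\bmod p^n$, and put $\delta_n=\delta(F_n)$. Then $\delta_n=n+O(1)$. The lower bound holds because $\mu_{p^n}\subset F_n$, and the upper bound follows from Sen's theorem.

Under $G_{F_n}$, the $f_k$ and the coordinates of the $\mathbf e_k$ and of $s$ have oscillation $\ll p^{-n}$. For $g\in G_{F_n}$ we therefore have
$$x_g=\sum_{k\in\{a,b\}}\bigl((g-1)f_k\bigr)\mathbf e_k+\log\chi(g)\,s+O(p^{2n}).$$
By Ax's theorem we may replace the coordinates of $\mathbf e_k$ and $s$ by elements of $F_n$, with the same error.

By (4), $\log\chi(g)=(g-1)\log(t/\xi_{F_n})+O(p^{\delta_n})$, where the ratio is taken in $\mathbb C_p(1)$ and the constant depends only on $p$. Put $m=\lfloor\delta_n\rfloor+12$. Choose $\varepsilon$ small in terms of $\ell$, and then $n$ large. Each coordinate of $x_g-\log\chi(g)\tau_1$ is then congruent to a coboundary of $\mathbb C_p$ modulo $p^{m+\ell}$.

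Applying 5.1.2 twice, we find $L\supset F_n$ with $\delta(L)\le\delta_n+6$ such that
$$x_g\equiv\log\chi(g)\,\tau_1\pmod{p^{m+\ell}T}\qquad(g\in G_L).$$

Put $L_0=L(\mu_{p^m})$. Since $\delta(L_0)\ge m-1$, we have $\delta(L_0/L)\ge4$. By the conductor-discriminant formula, the cyclic extension $L_0/L$ has an upper break $\ge e_L$. By 5.1.1, $L(\mu_{p^{m+1}})/L_0$ has break $\ge e_{L_0}$. So the restriction of $p^{-m}x$ to $G_{L_0}$ is special. Its corestriction to $\mathbb Q_p$ is a non-zero multiple of $\exp(w)$. □

5.4. **Proof of Theorem 0.6.** Take $\ell$ and $F$ from 5.2.1, start from 5.3.1, and iterate 5.2.1. We obtain fields $L_n$ and classes in $H^1_g(L_n,T)$ that all have the same non-zero corestriction in the line $H^1_g(\mathbb Q_p,V)$. So $\bigcap N(L_n)$ has finite index in $N$. Each step has break $\ge e_{L_n}$, so $\delta(L_{n+1}/L_n)\ge(p-1)/p$ and $\delta(L_n)\to\infty$. □
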